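\documentclass{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Large polygons and the cycle spectrum of a 4-connected planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cycle spectrum} of a graph is the set of lengths of its cycles. Bondy conjectured in 1973 that the cycle spectrum of an $n$-vertex $4$-connected planar graph omits at most one of $3,\dots,n$. We prove the asymptotic form of this conjecture: every such graph has cycles of $n-o(n)$ different lengths. The best previous bound known to us is about $n/2$. We find a large disc containing no overly long face, and show that peeling it realizes almost every length.
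\end{abstract}

\section{Introduction}

The \emph{cycle spectrum} of an $n$-vertex graph is the set of lengths of its cycles, and the graph is \emph{pancyclic} if this set is $\{3,\dots,n\}$. Tutte \cite{Tutte} proved that $4$-connected planar graphs are Hamiltonian. Some of them have no $4$-cycle, but two long-standing conjectures predict that little else can go wrong.

\begin{conjecture}[Bondy \cite{Bondy}]\label{bondy}
Every $n$-vertex $4$-connected planar graph has cycles of at least $n-3$ different lengths.
\end{conjecture}

\begin{conjecture}[Malkevitch \cite{Malkevitch}]\label{malk}
Every $4$-connected planar graph with a $4$-cycle is pancyclic.
\end{conjecture}

The lengths $3$, $5$ and $6$ always occur \cite{WangLih,FJMS}. So do $n-1,\dots,n-7$ when they are at least $3$, by work of Thomassen \cite{Thomassen}, Thomas and Yu \cite{ThomasYu}, Sanders \cite{Sanders}, Chen, Fan, and Yu \cite{CFY}, and Cui, Hu, and Wang \cite{CHW}. Lo \cite{Lo} obtained the lengths from $\lfloor n/2\rfloor$ to $\lceil n/2\rceil+3$ by studying the tree of faces on one side of a Hamiltonian cycle. For the size of the spectrum, the best bounds we know are those of Mohar and Shantanam (see \cite{Shantanam}): about $n/2$ in general, and about $5n/6$ when there is no $4$-cycle.

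We show that Conjecture \ref{bondy} is asymptotically correct.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an $n_0$ so that every $4$-connected planar graph on $n\ge n_0$ vertices has cycles of at least $(1-\varepsilon)n$ different lengths.
\end{theorem}

We do not prove the exact Conjectures \ref{bondy} and \ref{malk}, and our argument gives no explicit $n_0$.

Our plan comes from the work of Shi, Walsh, and Yu \cite{SWY} on planar Tur\'an numbers. They use density and connectivity to locate a large disc with no bad face, and then shrink a long cycle in that disc one face at a time until it has the required length. For them every non-triangular face is bad. For us, a face is bad if it is longer than the cycle we want.

A \emph{polygon} in a plane graph is a cycle $Y$ together with a side, called the \emph{inside}, that contains no vertices. An \emph{ear} of $Y$ is a triangular inside face with two edges on $Y$. The two steps of the plan take the following form.

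\begin{theorem}\label{find}
Let $k\ge12$. A $4$-connected plane graph with a face longer than $k$ has a polygon of length at least $k-8$ whose inside faces all have length at most $k$.
\end{theorem}

\begin{theorem}\label{peel}
Let $\varepsilon>0$ and let $n$ be sufficiently large. Let $Y$ be a polygon with an ear in an $n$-vertex $4$-connected plane graph $G$, and suppose that its inside faces have length at most $L$. Then all but at most $\varepsilon n$ integers in $[L,|Y|]$ are cycle lengths of $G$.
\end{theorem}

The difficulty in Theorem \ref{peel} is that peeling off a face $F$ skips $|F|-3$ lengths. We fill short gaps by rerouting the cycle so that it can pick up single vertices. We fill a long gap by lengthening the cycle along another long face, or by letting a neighboring strand absorb the vertices just released.

We need two classical results. Let $H$ be a $2$-connected plane graph with outer cycle $C$. A subgraph $Z$ is \emph{$C$-Tutte} if every component of $H-V(Z)$ has at most three neighbors on $Z$, and at most two if it meets $C$.

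\begin{theorem}\label{tutte}
Let $H$ and $C$ be as above.
\begin{enumerate}[(i)]
\item \cite{Thomassen} For $y\in V(C)$, $y'\in V(H)-y$ and $e\in E(C)$, there is a $C$-Tutte path from $y$ to $y'$ through $e$.
\item \cite{ThomasYu,Sanders} Any three edges of $C$ lie on a $C$-Tutte cycle.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{find} in Section \ref{sec:find}. Section \ref{sec:local} describes a large polygon near a typical vertex, and Section \ref{sec:peel} proves Theorem \ref{peel}. Theorem \ref{main} is deduced in Section \ref{sec:main}, and Section \ref{sec:related} lists some questions.

Throughout, $G$ is a $4$-connected graph on $n$ vertices drawn on the sphere, and we identify faces with their boundary cycles. Faces are induced cycles, and two faces meet in at most a vertex or an edge. The inside faces of a polygon $Y$ form a tree $T$, two faces being adjacent when they share an edge. Give a face $F$ the \emph{weight} $|F|-2$. A subtree $S$ of weight $w(S)$ is then bounded by a polygon $Y_S$ of length $w(S)+2$. For an edge $e$ of a given face $F$, we write $f_e$ for the other face containing $e$.

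\section{Finding a large polygon}\label{sec:find}

We first look at the faces around a given face.

\begin{lemma}\label{collar}
Let $F$ be a face of length at least $4$.
\begin{enumerate}[(i)]
\item The paths $f_e-e$, for $e\in E(F)$, are internally disjoint from $F$ and from each other.
\item If $x_0\dots x_m$ is a subpath of $F$ with $2\le m\le|F|-3$, then the faces other than $F$ that meet $\{x_1,\dots,x_{m-1}\}$ are the inside faces of a polygon.
\end{enumerate}
\end{lemma}
\begin{proof}
Let distinct faces $f,g$ contain vertices $x,x'$ of $F$, respectively, and share a vertex $z\notin F$. If $x=x'$, they share the edge $xz$. Otherwise a closed curve through $F$, $f$ and $g$ meets $G$ only in $x,x',z$, so one of its sides has no vertex. Then $xx'\in E(F)$, and that side has no edges besides $xx'$, $xz$ and $x'z$.

For (i), take $f=f_e$ and $g=f_{e'}$. If $e,e'$ share an end, that end has degree $3$. If not, we can choose $x,x'$ non-adjacent. Both are impossible.

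For (ii), list the faces in order. Their parts outside $F$ concatenate to a walk. If two of the faces share a vertex $z\notin F$, then they are consecutive or are separated by one triangle $xx'z$. Hence the walk is a path, and it closes up with $x_0\dots x_m$ to give the polygon.
\end{proof}

Call a face \emph{long} if it is longer than $k$. We prove Theorem \ref{find} with the following addition.
\begin{quote}
$(*)$ The polygon contains a set $W$ of at least $k-8$ vertices such that either every vertex of $W$ is on a long face, or $W$ is the vertex set of a matching each of whose edges has an end on a long face.
\end{quote}
The proof combines Euler's formula with Theorem \ref{tutte}(ii), as Lo \cite{LoCubic} did for cubic graphs.

\begin{proof}[Proof of Theorem \ref{find} and $(*)$]
In the union of the long faces, choose an innermost end-block $D$ of an innermost component. The long faces not contained in $D$ then lie in a single face of $D$ and together meet $D$ in at most one vertex.

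Let $D$ contain $q$ long faces. Call its other faces \emph{regions}, and call a vertex a \emph{neck} if it lies on at least two of these $q$ faces. Let a region $\rho$ have length $p_\rho$ and have $t_\rho$ necks. Let $\rho_0$ be the region containing the remaining long faces. If there are none, let it be a region with the most vertices in its closure. Put $k'=k-6$.

Let $a$ be the number of edges on two long faces of $D$. By planarity $a\le3q$. If $q\ge2$, the necks divide $D$ into $a+\sum t_\rho$ paths, and there are at most $a+\frac12\sum t_\rho$ necks. Counting edges and applying Euler's formula gives
\begin{equation}\label{count}
\sum_\rho p_\rho>qk',\qquad \sum_\rho(t_\rho-2)\le 2q-4.
\end{equation}
These also hold when $q=1$.

Suppose first that $p_\rho\le(t_\rho-2)k'/2$ for all $\rho\ne\rho_0$. By (\ref{count}), $p_{\rho_0}>(t_{\rho_0}+2)k'/2$. So some long face has a subpath $x_0\dots x_m$, with $m=\lceil k'/2\rceil$, whose internal vertices are on no other long face. Take the polygon of Lemma \ref{collar}(ii). For $0<i<m$, match $x_i$ to its neighbor on $f_{x_ix_{i+1}}$ outside $F$. This gives $(*)$.

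Now suppose that some $\rho\ne\rho_0$ has $p_\rho>(t_\rho-2)k'/2$. Let $H$ be the part of $G$ in the closure of $\rho$, with outer cycle $C$. No inner face of $H$ is long, and only necks are incident with edges outside $H$.

We claim that $t_\rho\ge4$. If $H$ contains all vertices of $G$, then so does the closure of $\rho_0$, and every vertex is a neck. Otherwise $t_\rho\le3$ would force $H$ to be a triangle of necks, contrary to $3\le k'/2$.

Thus $p_\rho>t_\rho k'/4$, so there are consecutive necks $v_0,\dots,v_4$ spanning a part of $C$ longer than $k'$. (Possibly $v_4=v_0$.) Choose three distinct edges of this part, incident with $v_0,v_2,v_4$ respectively, and a $C$-Tutte cycle $Y$ through them.

By $4$-connectivity every component $U$ of $H-V(Y)$ contains a neck, so $Y$ is a polygon with its inside in $\rho$. Since $U$ has at most two neighbors on $Y$, it meets $C$ in a single subpath. If this subpath lies between $v_0$ and $v_2$, then $v_1$ is the only neck in $U$. Then $U-v_1$ has at most three neighbors in $G$, and so is empty. The same holds between $v_2$ and $v_4$. Hence $Y$ contains the whole chosen part of $C$ except possibly $v_1$ and $v_3$, which gives $(*)$.
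\end{proof}

\section{The local structure of a polygon}\label{sec:local}

From now on we work in an ultraproduct of a sequence of graphs with polygons, whose orders tend to infinity. Thus $G$ and $Y$ are internal, $n$ is infinite, and the preceding results still apply. We write $o(n)$ for an infinitesimal multiple of $n$, and we assume that $Y$ is infinite. Vertex sets are measured by the Loeb measure \cite{Loeb}, which gives an internal set $A$ the standard part of $|A|/n$. All sets below arise from internal sets by countable operations, so they are measurable.

A \emph{hub} is a vertex of infinite degree. By overspill there is an infinite $\Lambda$ such that
\begin{equation}\label{lambda}
\lim_{s\to\infty}\ \operatorname{st}\Big(\frac1n\sum_{s<|F|<\Lambda}|F|\Big)=0,
\end{equation}
where $s$ is finite and the sum is over faces. A \emph{hole} is a face of length at least $\Lambda$. There are $o(n)$ holes.

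Two non-hubs are in the same \emph{cluster} if a finite path without hubs joins them. We regard a cluster as a connected, locally finite plane graph. Double counting gives the mass transport principle (see \cite{AldousLyons}): if vertices send mass measurably within their clusters, the integrals of the mass sent and the mass received are equal. In particular, the clusters meeting a null set form a null set, and a measurable set meets almost every infinite cluster in an empty or infinite set.

A cluster is \emph{typical} if it meets $Y$ and avoids a certain null set, which we enlarge countably often. By (\ref{lambda}), every face meeting a typical cluster is finite or is a hole.

A \emph{line} of a cluster $\Gamma$ is a component of $Y\cap\Gamma$. A \emph{connector} is a finite path in $\Gamma$ that joins two different lines and is internally disjoint from $Y$.

\begin{lemma}\label{typical}
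A typical cluster $\Gamma$ has the following properties.
\begin{enumerate}[(i)]
\item At most two hubs and holes in total are adjacent to or meet $\Gamma$, respectively.
\item No vertex of $\Gamma$ is next to a hub on $Y$, or lies on a finite subpath of a face joining two hubs. If an edge $e$ of a hole has an end in $\Gamma$, then $f_e$ is finite and has no hub.
\item All connectors that leave a given line on a given side of $Y$ end on the same line.
\item Two disjoint such connectors, with the finite subpaths of $Y$ between their ends, bound a disc on that side with finitely many vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Each failure is witnessed by a finite connected subgraph of $\Gamma$. If failures have positive measure, then so do those whose witnesses have bounded size and degrees. Replace ``infinite'' by ``at least $m$'' in the description of a witness. A greedy choice then gives $cn$ disjoint witnesses, with $c>0$ independent of the finite integer $m$. So it suffices to show that there are only $O(n/m)$ disjoint witnesses.

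There are $O(n/m)$ \emph{large objects}, meaning vertices of degree at least $m$ and faces of length at least $m$. For (i), contracting the witnesses gives a planar bipartite graph in which each witness is adjacent to three large objects, and Euler's formula applies.

The first assertion of (ii) is immediate. For the others, each witness joins two large objects, and the pairs so joined form a planar graph. Each pair has boundedly many disjoint witnesses, by $3$-connectivity and Lemma \ref{collar}(i).

A witness for (iii) lies in one closed side of $Y$ and has three vertices pairwise at distance at least $m$ along $Y$. Disjoint witnesses on one side give non-crossing triples, and there are at most $n/m$ of those. For (iv), disjoint witnesses bound disjoint discs, each with at least $m$ vertices.
\end{proof}

So lines are two-way infinite paths. By Poincar\'e recurrence for the rotation of $Y$, a measurable set that meets a typical line meets it infinitely often in both directions.

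Lines joined by a connector are \emph{neighbors} on that side. Each line has at most one inside neighbor and at most one outside neighbor. By recurrence, neighbors are joined by a two-way infinite sequence of disjoint connectors. The finite discs between these form a \emph{strip}, which contains every face on that side meeting either line.

A line \emph{runs along} an inside hole $F$ if it meets $F$. It then has no inside neighbor, and it meets $F$ infinitely often in both directions.

\begin{lemma}\label{walk}
Take a finite path in $T$ that starts at a face meeting a typical line $P$. If all its faces are finite, then their vertices are hubs or lie on $P$ or its inside neighbor. If only its last face is infinite, then that face is a hole along which $P$ runs.
\end{lemma}
\begin{proof}
A finite inside face meeting $P$ or its inside neighbor has at most one hub. Its other vertices form a path, which stays on these lines by Lemma \ref{typical}(iii). The next face shares an edge with it, and so also meets these lines. If that face is infinite, it is not in a strip, so $P$ has no inside neighbor.
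\end{proof}

We use two operations on a cycle $X$. Each takes place in a finite stretch of consecutive lines and strips, in which $X$ consists of some of the lines.

\medskip\noindent\textbf{Shifting.} If $X$ uses $P$ but not its neighbor $Q$, two connectors let us move $X$ from $P$ to $Q$ along the stretch.

\medskip\noindent\textbf{Erasing.} Suppose that $X$ uses three consecutive lines $P,Q,R$. A \emph{cross path} of a sequence of consecutive lines goes from the first line to the last, using one connector in each strip and a subpath of each intermediate line. Take disjoint cross paths $\beta_1,\dots,\beta_4$ from left to right, and write $P^-,P^+$ for the left and right ends of the stretch of $P$, and similarly for $Q,R$.

Each strip lies on one side of $X$, so $X$ traverses neighboring lines in opposite directions. Hence the rest of $X$ joins the six ends in one of the two ways in the first column below. We replace the three lines by paths as in the second column.
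\[
\begin{array}{c|c}
\text{rest of }X&\text{new paths}\\ \hline
P^+Q^+,\ Q^-R^-,\ R^+P^-&P^-Q^-,\ R^-P^+,\ Q^+R^+\\
P^+R^-,\ R^+Q^+,\ Q^-P^-&Q^-R^-,\ P^-R^+,\ P^+Q^+
\end{array}
\]
In each row the first new path uses a connector of $\beta_1$ and the last uses one of $\beta_4$. The middle path follows $P$ and crosses along $\beta_2$ or $\beta_3$, respectively. The result is a single cycle, which between $\beta_2$ and $\beta_3$ uses only $P$.

\medskip
A \emph{triangle} of $\Gamma$ is a triangular face contained in $\Gamma$. It is \emph{spare} for $X$ if $X$ contains one of its edges and misses the third vertex. To \emph{reroute} a line is to replace a finite subpath by a path in $\Gamma$ with the same ends.

\begin{lemma}\label{attach}
Every triangle $\Delta$ of a typical cluster satisfies one of the following.
\begin{enumerate}[(i)]
\item Some line can be rerouted, avoiding the other lines, so that $\Delta$ becomes spare.
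\item $\Delta=abc$ lies in a strip between lines $P$ and $Q$, its \emph{apex} $c$ is on $Q$, and the strip has disjoint paths from $a$ and $b$ to $P$ that avoid $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\Delta$ lies in a strip between $P$ and $Q$. A component separated from $P\cup Q$ by two vertices of the strip would lie in a finite disc, contradicting $4$-connectivity. So there are three disjoint paths from $\Delta$ to $P\cup Q$, possibly trivial. We may assume that those from $a$ and $b$ end on $P$, and that the one from $c$ ends between them or on $Q$. Then (ii) holds if $c\in Q$, and (i) holds otherwise.

If $\Delta$ lies in no strip, it is reached from a line $P$ on a side where $P$ has no neighbor. No single vertex separates $\Delta$ from $P$ in $\Gamma$. Indeed, a finite part so separated would have at most three neighbors in $G$, by Lemma \ref{typical}(i). An infinite part is excluded by mass transport, if every vertex so separated sends unit mass to its separating vertex nearest to $Y$. So there are two disjoint paths from $\Delta$ to $P$. Choosing trivial paths where possible, and the outer two if $V(\Delta)\subseteq V(P)$, gives (i).
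\end{proof}

A cluster is \emph{rigid} if it has a triangle, it has exactly two lines, these are neighbors on just one side, and no disjoint reroutings of the two lines make a triangle spare.

\begin{lemma}\label{spare}
Let $\Gamma$ be a typical cluster with a triangle, and let $X$ be a cycle of $G$ meeting $\Gamma$ in a non-empty union of lines. If $\Gamma$ is rigid, assume that $X$ misses a line. Then changing finitely many edges of $\Gamma$ turns $X$ into a cycle with a spare triangle in $\Gamma$.
\end{lemma}
\begin{proof}
We can chain operations by performing each one on a stretch that contains everything used later. Apply Lemma \ref{attach} to a triangle. In case (i), shift until the relevant line is used, and reroute it.

In case (ii), it suffices to arrange that exactly one of $P,Q$ is used, since we can then shift to $P$ and reroute through $ab$. If neither is used, shift a nearest used line towards them. If both are used and one of them has a third line as a neighbor, shift onto that line if it is unused, and erase otherwise.

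So we may assume that $P$ and $Q$ are the only lines and that both are used. Since $\Gamma$ is then not rigid, we may assume that they are neighbors on both sides.

Let $\gamma$ be the connector formed by $ca$ and the path from $a$ to $P$. Say that $b$ lies to its right, and take a connector $\gamma'$ far to the right in the same strip. Replacing the parts of $P,Q$ between them by $\gamma,\gamma'$ splits $X$ into disjoint cycles $X_1\supseteq\gamma$ and $X_2\supseteq\gamma'$, both missing $b$.

A \emph{ring} is a cycle made of one connector from each strip and subpaths of $P,Q$. It separates left from right on the sphere. Take four disjoint rings to the left of $\gamma$ and four to the right of $\gamma'$, and let $A$ be the finite subgraph between the outermost two. After deleting any three vertices, a ring on each side survives, and by $4$-connectivity these two rings are still joined within $A$. By Menger's theorem, $A-b$ has three disjoint paths from $X_1$ to $X_2$.

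Two of these paths start in the same component of $(X_1\cap A)-ca$. Add these two, and delete the subpaths of $X_1\cap A$ and $X_2\cap A$ between their ends. The resulting cycle contains $ca$ and misses $b$.
\end{proof}

A typical cluster, and each of its vertices, has \emph{type A} if the cluster has a triangle and is not rigid. It has \emph{type B} if the cluster is rigid and its strip is outside $Y$. Otherwise it has \emph{type C}.

\begin{lemma}\label{types}
For typical clusters the following hold.
\begin{enumerate}[(i)]
\item A cluster that meets a hole has a triangle.
\item Every inside face at a vertex of type C has length at most $4$.
\item The two lines of a rigid cluster do not run along the same hole.
\end{enumerate}
\end{lemma}
\begin{proof}
A hub adjacent to $\Gamma$ has infinitely many neighbors in $\Gamma$, by mass transport and Lemma \ref{typical}(i). So the finite facial walks of $\Gamma$ are exactly the finite faces of $G$ contained in $\Gamma$. Call the corners of these walks \emph{closed}, and the other corners of $\Gamma$ \emph{open}.

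Let $v$ have degree $d(v)$ in $\Gamma$ and $b(v)$ open corners, and put $x(v)=d(v)+b(v)-4$. By Lemma \ref{typical}(ii), an open corner contains at most one edge to a hub, and a corner of a hole contains none. So $x(v)\ge0$, and $x(v)\ge1$ if $v$ is on a hole.

For every measurable union $\Sigma$ of typical clusters,
\begin{equation}\label{euler}
\int_\Sigma x(v)\ \le\ \int_\Sigma\ \sum_{f}\Big(\frac4{|f|}-1\Big),
\end{equation}
where the sum is over the faces at the closed corners of $v$. To see this, exhaust almost all of $\Sigma$ by increasing internal sets. In each induced plane graph, the quantity $4-2d(v)+\sum 4/|f|$, taken over all corners at $v$, has positive sum by Euler's formula. It is bounded in absolute value by the integrable function $4+2\deg_G(v)$, and dominated convergence gives (\ref{euler}).

Apply (\ref{euler}) to the clusters with no triangle. In them, $x=0$ and every closed corner belongs to a $4$-face. This proves (i). Moreover, every open corner contains an edge to a hub, so every face containing a hub and meeting such a cluster is triangular. This proves (ii) for these clusters.

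In a rigid cluster every triangle is as in Lemma \ref{attach}(ii). Its apex $c$ has an open corner, since otherwise we could reroute $Q$ around $c$ through the faces on its other side, and reroute $P$ through $ab$. Triangles with apex $c$ use no edge of $Y$ at $c$, so there are at most $d(c)-3\le x(c)$ of them. Transport the contribution of each triangle in (\ref{euler}) to its apex. It follows that no closed corner belongs to a face longer than $4$, which completes (ii), and that every vertex $c$ is the apex of exactly $x(c)$ triangles.

Suppose that both lines run along a hole $F$, and let $c\in F\cap\Gamma$. By the equality just proved, all edges at $c$ not on $Y$ lie in the strip, and the faces between them are triangles. So both lines are contained in $F$. Let $e$ be an edge of $F$ at $c$, let $cz$ be the other edge of $f_e$ at $c$, and let $czy$ be the next triangle. Replacing $e$ by $f_e-e$ makes $czy$ spare, a contradiction.
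\end{proof}

Finally, we divide the surroundings of the inside holes into finite pieces. Let $P$ run along a hole $F$. Call $P$ \emph{tied} if it has an outside neighbor $Q$ that has no inside neighbor and does not run along $F$. Then $P,Q$ are the only lines of their cluster. By Lemma \ref{types}(iii), a line of type B that runs along a hole is tied.

A \emph{band} consists of one of the following sequences of consecutive lines, with the strips between them.
\begin{itemize}
\item A \emph{narrow} band is a tied line and its outside neighbor.
\item A \emph{wide} band is a pair $Q,R$ of inside neighbors, called its \emph{middle lines}, together with each outside neighbor of $Q$ or $R$ that runs along a hole. We require at least one such neighbor.
\end{itemize}
Different bands are disjoint. A \emph{gate} is the part of a band from the first to the last of four disjoint cross paths. Given disjoint gates, a \emph{window} is the part from the third cross path of one gate to the second cross path of the next. Its \emph{margin} is its intersection with these gates. Different windows are disjoint.

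For any finite $m$ and real $\delta>0$ we can choose the gates so that they have measure less than $\delta$ and, outside a set of measure $\delta$, every vertex of a band has its $m$-neighborhood in that band inside one window and away from the margin. Indeed, by recurrence, gates of bounded size and degrees occur in both directions along all bands outside a set of small measure. Select each with a small probability $p$, discard those that overlap, and let $p\to0$. After discarding a further set of small measure, the windows form an internal family of bounded size.

\begin{lemma}\label{zigzag}
Let a narrow window meet a tied line in $I$ and the other line in $J$. There is a path on vertices of the window, called its \emph{zigzag}, that has the same ends as $J$. For any real $\eta>0$, the windows and zigzags can be chosen so that, in total, the zigzags miss at most $\eta n$ vertices of their sets $I\cup J$.
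\end{lemma}
\begin{proof}
The window is bounded by a cycle $Z$ consisting of $I$, $J$ and two connectors. Let $H$ be the window together with the inside chords of $I$ and of $J$. Then $H$ is $2$-connected, and all but one of its faces are faces of $G$. Let $C$ bound the remaining face. Every vertex of $H$ incident with an edge outside $H$ lies on $C$, and $V(C)\subseteq V(Z)$. Let the zigzag be a $C$-Tutte path between the ends $y,y'$ of $J$ through an edge of $C$ other than $yy'$.

Let $U$ be a component of $H$ minus the zigzag. By $4$-connectivity $U$ meets $C$, so it has at most two neighbors in $H$. The cluster meets a hole and is therefore adjacent to at most one hub. Hence $U$ contains a \emph{border vertex}, that is, one incident with an edge of the cluster not in $H$.

The zigzag has at least three vertices on $Z$. So $U\cap Z$ is a single subpath, contained in $J$ or in $Z-J$, and its two neighbors on $Z$ are the only neighbors of $U$ in $H$. Thus $U$ contains no end of a connector disjoint from the two bounding connectors, since such a connector could not leave $U$.

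Consequently the zigzag contains $v\in I\cup J$ whenever such connectors end on both sides of $v$ with no border vertex between them. This holds once a suitable finite neighborhood of $v$ lies in the window and away from the margin. So it suffices to take $m$ large and $\delta$ small.
\end{proof}

\section{Peeling a polygon}\label{sec:peel}

The next theorem, applied to an ultraproduct of counterexamples, implies Theorem \ref{peel}. Call an integer \emph{missing} if it is not a cycle length of $G$.

\begin{theorem}\label{limit}
Suppose that the inside faces of $Y$ have length at most $L$, and that either $Y$ has an ear or its vertices of type A have positive measure. Then only $o(n)$ integers in $[L,|Y|]$ are missing.
\end{theorem}
\begin{proof}
Fix a small real $\eta>0$. We show that $O(\eta n)$ integers are missing, with an absolute implied constant. All parameters below are finite. Whenever we discard a set of small measure, we enlarge it slightly so that what remains is internal, as is its division into types.

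For a vertex $v$, let $N_r(v)$ be the set of vertices reached from $v$ by paths of length at most $r$ whose vertices all have degree at most $r$. This relation is symmetric and internal.

\medskip\noindent\textbf{Parameters.}
If an edge $e$ of an inside hole $F$ is a chord of $Y$, it cuts off a subpath of $Y$ from $F$. The internal vertices of this subpath form a \emph{branch} of $F$, and we \emph{delete} the branch by using $e$ instead. The branch is \emph{short} if it has at most $s$ vertices and the subpath avoids all margins.

Choose the windows, then $s$, then $r_0$, so that the following hold. Every window has at most $s$ vertices. The total size of the margins, the number of vertices missed by zigzags, and $\sum_{s<|F|<\Lambda}|F|$ are each at most $\eta n$. Finally, all but $\eta n$ vertices $v$ of $Y$ satisfy these conditions.
\begin{enumerate}[(G1)]
\item $v$ is typical and has degree at most $r_0$. If it has type B, then $N_{r_0}(v)$ meets the other line.
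\item If the line of $v$ runs along a hole $F$, then $v$ is on $F$ or in a short branch. If this line is also in a band, then $v$ is in a window.
\item If $v$ is on an inside hole $F$ and $e$ is the next edge of $F$ clockwise, then $f_e$ has length at most $s$ and avoids the margins, and every branch of $F$ meeting $f_e$ is short. If $v$ is in a window, that window contains $f_e$ and these branches with their ends.
\item The windows, faces and branches named in (G2) and (G3), including the ends of the branches, lie in $N_{r_0}(v)$.
\end{enumerate}
This is possible because each of these objects is finite for typical $v$.

\begin{claim}\label{radius}
For each typical $v\in Y$ of type A or B, the following holds for all large finite $r$. Let $X$ be a cycle through $v$ such that every vertex of $X\cap N_r(v)$ is on $Y$ and has both its edges of $Y$ in $X$. For type B, assume also that $X$ misses a vertex of $Y\cap N_{r_0}(v)$. Then $X$ can be changed within $N_r(v)$ into a cycle with a spare triangle in $N_r(v)$.
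\end{claim}
\begin{proof}
The assertion is internal and monotone in $r$. For infinite $r$ the set $N_r(v)$ contains the cluster of $v$, so it holds by Lemma \ref{spare}. By underspill it holds for some finite $r$.
\end{proof}

Choose $r\ge r_0$ large and put $D=r^{r+1}$, so that $|N_r(v)|\le D$. We write $O_r(1)$ for quantities bounded in terms of $s$ and $r$. Let $M$ be much larger than all of them, depending also on $\eta$.

Root $T$, and repeatedly cut off a minimal subtree of weight at least $M$ consisting of a face and its remaining descendants. Together with the remainder, this divides $T$ into at most $n/M+1$ \emph{chunks}, which themselves form a tree. The top face of a chunk is its \emph{center}, and deleting the center leaves components of weight less than $M$. A \emph{cut chord} is an edge of $G$ between faces in different chunks.

A chunk is a \emph{hole chunk} if its center is a hole, and \emph{ordinary} otherwise. By (\ref{lambda}), any $o(n)$ ordinary chunks have total weight $o(n)$.

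A vertex $v\in Y$ of type A or B is \emph{ready} if \ref{radius} holds for our $r$ and $N_r(v)$ contains no end of a cut chord. A vertex $v$ is \emph{good} if it satisfies (G1)--(G4) and either it has type C or all of $Y\cap N_{r_0}(v)$ is ready. With $r$ and $M$ large, all but $2\eta n$ vertices of $Y$ are good.

A subpath of $Y$ with no end of a cut chord lies in exactly one chunk. Lemmas \ref{walk} and \ref{types}(iii) give the following.

\begin{claim}\label{chunks}
The line of a typical vertex in a hole chunk runs along the center of that chunk. The two lines of a cluster of type B meet no common chunk.
\end{claim}

\noindent\textbf{The order of peeling.}
Starting from $S=T$, we remove one leaf chunk at a time. A ready vertex $v\in Y_S$ is \emph{active} if it has type A or $Y_S$ misses a vertex of $Y\cap N_{r_0}(v)$. It then stays active until its chunk is removed. A chunk is \emph{rich} if it has at least $sD^2$ active vertices.

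When a chunk first becomes rich, fix $s$ of its active vertices with disjoint sets $N_r(v)$. The union of these sets is its \emph{reserve}. Applying \ref{radius} at each of these vertices in turn \emph{installs} the reserve. This changes $Y_S$ only within the reserve, changes its length by $O_r(1)$, and gives $s$ disjoint spare triangles.

A cycle $X$ with $s$ disjoint spare triangles yields all lengths from $|X|$ to $|X|+s$. So if we then modify it away from the reserve, in steps that change the length by at most $s$, no integer between the initial and final lengths is missing.

A good vertex on the center of a hole chunk $K\subseteq S$ is \emph{free} if its line is not tied, or if the subpath $J$ of its window is off $Y_S$. Free vertices are active, since they do not have type C and those of type B are on tied lines. Let $m(K)$ be the total margin size of the wide windows that have a line running along the center of $K$, and put
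\[
\varphi(K)=(\text{number of free vertices of }K)-2m(K).
\]
This does not decrease as $S$ shrinks, and $\sum_K m(K)\le2\eta n$.

At each step we protect one chunk $K_0$ and remove a leaf chunk $K\ne K_0$, obtaining $S'$.
\begin{itemize}
\item If no chunk is rich, $K_0$ contains a fixed ear of $Y$.
\item If some hole chunk has $\varphi\ge sD^2$, then $K_0$ maximizes $\varphi$. It is rich.
\item Otherwise $K_0$ is a fixed chunk that was among the first to become rich.
\end{itemize}
If type A has positive measure on $Y$ and $\eta$ is small, some chunk is rich from the start. So the ear exists whenever it is needed. Once a rich chunk exists, one exists at every later step. The \emph{loss} of a step is the number of missing integers in $[|Y_{S'}|,|Y_S|]$.

\begin{claim}\label{early}
The steps after which no chunk is rich have total loss $O(\eta n)$.
\end{claim}
\begin{proof}
Remove the faces one leaf at a time. Each cycle so obtained can be shortened by one at the ear. So removing a face $f$ loses at most $\max\{0,|f|-4\}$ lengths. By Lemma \ref{types}(ii), the total loss is at most the number of removed vertices not of type C.

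A good such vertex $v$ may be active when it is removed. If not, it has type B, and $N_{r_0}(v)$ contains a ready vertex $v'\in Y_S$ of the other line. By \ref{chunks}, $v'$ survives this step, and it is then active. While no chunk is rich, at most $sD^2(n/M+1)$ vertices are ever active. So at most $sD^3(n/M+1)\le\eta n$ good vertices are counted.
\end{proof}

\begin{claim}\label{ordinary}
The other steps that remove an ordinary chunk have total loss $O(\eta n)$.
\end{claim}
\begin{proof}
Only $o(n)$ chunks are ever protected, since all but two of them are hole chunks. Their reserves meet $o(n)$ ordinary chunks, whose total weight is $o(n)$. We ignore the removal of these, and also the step that creates the first rich chunk.

In every other step, install the reserve of $K_0$ and remove the faces of $K$ one leaf at a time. The loss is at most $O_r(1)$ plus the total length of the faces of $K$ longer than $s$. These sum to $O(\eta n)$.
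\end{proof}

For a hole chunk $K$ with center $F$, let $\beta(K)$ be the number of vertices removed with $K$ that are not good, plus the number of vertices missed by zigzags whose subpath $I$ is on a line along $F$. Then $\sum_K\beta(K)\le3\eta n$.

\begin{claim}\label{hole}
If $K$ is a hole chunk and $S'$ has a rich chunk, then the loss of the step is at most $\beta(K)+2m(K)+O_r(1)$.
\end{claim}
\begin{proof}
Below we skip the $O_r(1)$ modifications that meet the reserve in use or depend on one that does. Write $\beta(K)=\beta_1+\beta_2$ for the two terms in its definition.

Consider a narrow window containing a good vertex of $K$, with $J$ on $Y_S$. Its subpath $I$ lies in $K$, while $J$ does not, by \ref{chunks} and the definition of a tied line. So $Y_{S'}$ meets the window exactly in $J$. Replacing $J$ by the zigzag gains at least $|V(I)|$ minus the number of vertices that the zigzag misses.

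Suppose first that $S$ has no rich chunk. Then all but $O_r(1)$ good vertices of $K$ are inactive, so they have type B and lie in such windows. Install a reserve on $Y_{S'}$ and insert these zigzags one at a time. The length reaches $|Y_S|-\beta(K)-O_r(1)$, as required.

Now suppose that $K_0$ is rich. If $K_0$ was chosen to maximize $\varphi$, let $F_0$ be its center and let $E$ be the set of edges of $F_0$ that follow its free vertices in $S$. Otherwise let $E=\varnothing$. To \emph{prepare} a cycle, do the following.
\begin{itemize}
\item In each wide window containing an edge of $E$, erase the middle lines if they are in use, keeping a line along $F_0$.
\item Then delete every branch of $F_0$ that meets some $f_e$ with $e\in E$.
\end{itemize}
Within such a window the two middle lines lie in one chunk, by (G4), so they are both used or both unused. By (G3) and the definition of a free vertex, the prepared cycle contains every $e\in E$ and misses the other vertices of $f_e$. Let $g$ be the number of good vertices on $F$.

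We first descend from $Y_S$. Install the reserve of $K_0$ and prepare, and let $d$ be the decrease in length caused by preparing. Then delete the branches of $F$ that contain good vertices of $K$. By \ref{chunks} and (G2), the final length is at most
\begin{equation}\label{down}
|Y_{S'}|+g-d+\beta_1+O_r(1).
\end{equation}

We next ascend from $Y_{S'}$. Install the reserve of $K_0$ and prepare again. Erasing a window shortens the cycle by the number of vertices of its middle lines outside the margin, with an error of at most the margin size. So this time the decrease is at most $d+2m(K_0)$, and it is zero if $E=\varnothing$.

Now replace each $e\in E$ by $f_e-e$. By Lemma \ref{collar}(i) these replacements are compatible, and each gains at least one vertex. By the choice of $K_0$, the length is now at least $|Y_{S'}|-d+\varphi(K)-O_r(1)$.

Finally, insert the zigzags of the windows containing the good vertices of $F$ that are not free. These windows are still untouched: both their subpaths are on $Y_S$, whereas a narrow window containing an edge of $E$ has a subpath off $Y_S$. There are $g-\varphi(K)-2m(K)$ such vertices, so the final length is at least
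\begin{equation}\label{up}
|Y_{S'}|+g-d-2m(K)-\beta_2-O_r(1).
\end{equation}

After each installation, every modification changed the length by at most $s$. So apart from $O_r(1)$ integers at the two ends of the interval, every missing integer lies above (\ref{up}) and below (\ref{down}). This proves the claim.
\end{proof}

By \ref{early}--\ref{hole} and the choice of $M$, the total loss is $O(\eta n)$. It remains to treat the last chunk. If it is ordinary, its weight is $o(n)$. If it is not rich, peel it down to the ear as in \ref{early}. If it is a rich hole chunk, install its reserve and delete the branches that contain good vertices and avoid the reserve. This leaves a cycle of length at most $L+O(\eta n)$, and completes the proof.
\end{proof}

\section{The main proof}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails, and take an ultraproduct $G$ of counterexamples for a fixed $\varepsilon$. Only finitely many faces are longer than any given positive real multiple of $n$. So all but countably many reals in $(0,1)$ lie in an interval $(\alpha,\alpha')\subseteq(0,1)$, with positive rational ends, such that no face has length in $[\alpha n,\alpha'n]$. By countable additivity, it suffices to show that only $o(n)$ integers in each such $[\alpha n,\alpha'n]$ are missing.

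Suppose first that no face is longer than $\alpha'n$. By Euler's formula $G$ has a triangular face $xyz$. Let $C$ bound the face of $G-y$ that contained $y$. Take a $C$-Tutte path in $G-y$ from $x$ to $z$ through an edge of $C$ other than $xz$. By $4$-connectivity it spans $G-y$. Adding $y$ gives a Hamiltonian polygon with the ear $xyz$, and Theorem \ref{limit} applies.

Otherwise put $k=\lfloor\alpha'n\rfloor$, and take $Y$ and $W$ from Theorem \ref{find} and $(*)$. The inside faces of $Y$ are shorter than $\alpha n$. By Theorem \ref{limit} we may assume that the vertices of $Y$ of type A form a null set.

Almost every vertex of $W$ lies in a typical cluster that meets an outside hole. This cluster has a triangle by Lemma \ref{types}(i), so it is rigid. Its strip is inside $Y$, because of the outside hole. By Lemma \ref{attach}, both its lines meet inside triangles.

Let $\Delta$ be a leaf of the smallest subtree of $T$ containing all triangular inside faces. Delete the components of $T-\Delta$ that contain no triangular face. The resulting polygon has the ear $\Delta$. The deleted vertices form at most two subpaths of $Y$ and lie on no inside triangle. Apart from the finitely many lines through their ends, these subpaths consist of whole lines, so they contain only $o(n)$ vertices of $W$. The new polygon therefore has length at least $\alpha'n-o(n)$, and Theorem \ref{limit} applies to it.
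\end{proof}

\section{Related problems}\label{sec:related}

Theorem \ref{main} implies that every integer between $3$ and $n$ is within $o(n)$ of a cycle length. Both hypotheses on the graph matter. A $3$-connected planar graph can have circumference $O(n^{\log_32})$ \cite{MoonMoser}, and a bipartite toroidal grid is $4$-connected but has fewer than $n/2$ cycle lengths.

Our proof discards exceptional vertices at several scales, and we have not extracted a rate from it.

\begin{problem}
Is there a constant $c>0$ so that every $n$-vertex $4$-connected planar graph has $n-O(n^{1-c})$ cycle lengths?
\end{problem}

The proof also does not say which lengths are missing. The descent (\ref{down}) and the ascent (\ref{up}) meet only up to an error term, and there is no slack when two holes have equally many free vertices. Closing such gaps would be a natural next step towards Conjecture \ref{malk}.

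\begin{problem}
For fixed $\varepsilon>0$ and large $n$, does every $n$-vertex $4$-connected planar graph have cycles of all lengths between $\varepsilon n$ and $(1-\varepsilon)n$?
\end{problem}

\end{document}
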